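\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Lc}{\mathcal L}
\newcommand{\LV}{\mathfrak L(V)}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Ugn}{\mathcal U_{g,n}}
\newcommand{\Mgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
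\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Factorization presentations at arbitrary curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the sheaves of coinvariants of a vertex operator algebra $V$ from stable curves to all reduced pointed curves. At every singularity, and with no finiteness assumption on $V$, coinvariants have a presentation by coinvariants on the normalization. If $V$ is $C_2$-cofinite, the extended sheaves are coherent. Conversely, a self-dual, $C_1$-cofinite $V$ is $C_2$-cofinite once its vacuum coinvariants are finite dimensional on curves with plane singularities. Coherence cannot be improved to local freeness: the rank jumps at some Gorenstein singularity for every nontrivial strongly rational $V$, and for the Ising model it jumps at every smoothable singularity other than the node.
\end{abstract}
\maketitle

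A vertex operator algebra (VOA) $V$, together with $n$ of its modules, determines a sheaf of coinvariants on the stack $\Mgn$ of stable pointed curves. These sheaves are studied through factorization, which describes the fiber at a nodal curve in terms of the normalization. Factorization was proved for affine Lie algebras in \cite{TUY}, and for rational, $C_2$-cofinite VOAs in \cite{NT,DGT}. Damiolini, Gibney and Krashen removed semisimplicity. For $C_1$-cofinite $V$, they presented nodal coinvariants as the cokernel of a map between sums of coinvariants on the normalization \cite[Theorem 3.2]{DGK}. They deduced that the sheaves are coherent on $\Mgn$ when $V$ is $C_2$-cofinite \cite[Corollary 4.2]{DGK}.

More has since been learned about nodes. A criterion for coinvariants to deform along smoothings is given in \cite{DGK2}. Zhang \cite{Zha} showed that local freeness fails for the triplet algebras and the symplectic fermions. Nafcha \cite{Naf} proved a nodal gluing formula for the chiral homology of any universal factorization algebra.

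Nodes are not the only singularities of interest in the moduli of curves. The compactifications of Schubert \cite{Sch} and Smyth \cite{Smy}, and those of the Hassett--Keel program \cite{AFSW}, contain curves with cusps, tacnodes and worse. For affine Lie algebras, coinvariants make sense on any reduced curve, and Belkale and Fakhruddin \cite{BF} developed the theory of principal bundles on such curves partly with these spaces in mind. Here we treat an arbitrary VOA and an arbitrary reduced curve.

\smallskip
To state the results, let $\Ugn$ be the stack of connected reduced projective curves of arithmetic genus $g$ with $n$ distinct smooth marked points. We extend the chiral Lie algebra to all such curves (Definition \ref{def:F}). To a singularity $Q$ with $r$ branches we attach a cyclic $V^{\otimes r}$-module $\Phi_Q$, which depends only on the complete local ring at $Q$. At a node it is the module $\Phi(A(V))$ of \cite{DGK}. For every $V$, and every curve $C$ with a marked point on each component, we prove that
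\begin{equation}\label{eq:intro}
[W^\bullet]_{(C,P_\bullet)}\cong\Big[W^\bullet\otimes\bigotimes_{Q\in\operatorname{Sing}C}\Phi_Q\Big]_{(\Ct,P_\bullet\cup Q_\bullet)},
\end{equation}
where $\Ct$ is the normalization and $Q_\bullet$ is the set of points over the singularities. Resolving the $\Phi_Q$ by tensor products of $V$-modules gives the factorization presentations of Theorem \ref{thm:main}. Thus both the restriction to nodes and the hypothesis of $C_1$-cofiniteness can be dropped from \cite[Theorem 3.2]{DGK}. For $C_2$-cofinite $V$ we obtain coherent sheaves on all of $\Ugn$, and so on each of the compactifications above (Theorem \ref{thm:coh}).

Two further results show that the coherence theorem is sharp. The first concerns its hypothesis. Suppose that $V$ is self-dual and $C_1$-cofinite, or that $V_1=[V_1,V_1]$. Then $V$ is $C_2$-cofinite if and only if its vacuum coinvariants are finite dimensional on all curves with plane singularities (Theorem \ref{thm:conv}). This may be compared with the recent theorem of Dong, Gao, Ren and Zhu \cite{DGRZ}, that a simple, strongly finitely generated $V$ is $C_2$-cofinite exactly when Zhu's algebra $A(V)$ is finite dimensional. Our criterion involves no module other than $V$. When $V_1=[V_1,V_1]$, it needs neither simplicity nor finite generation.

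The second concerns its conclusion. One would like the vector bundles of a strongly rational VOA to remain vector bundles beyond $\Mgn$. By Theorem \ref{thm:jump}, the only VOA for which this holds on all Gorenstein curves is $V=\CC$. Likewise, the node is the only smoothable singularity at which it holds for all strongly rational $V$. Between these extremes there are positive cases. For instance, a Virasoro minimal model gives vector bundles on curves with nodes and cusps if and only if it lies in the $(2,2k+1)$ series (Proposition \ref{prop:vir}).

\smallskip\noindent
\emph{Plan of paper:} Coinvariants on reduced curves are defined in \S\ref{sec:prelim}, and the modules $\Phi_Q$ in \S\ref{sec:Phi}. Theorem \ref{thm:main} is proved in \S\ref{sec:main}, coherence in \S\ref{sec:cons}, and the two sharpness results in \S\ref{sec:sharp}. We work out the cusp in \S\ref{sec:ex}, and record what remains open in \S\ref{sec:q}.

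\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex operator algebras and their modules}\label{sec:voa}
We work over $\CC$, and $V=\bigoplus_{k\ge0}V_k$ is a VOA of CFT type. The terms $C_1$-cofinite, $C_2$-cofinite and strongly rational are as in \cite[\S1]{DGK}. In particular, $C_1$-cofinite VOAs are strongly finitely generated. By a \emph{module} we mean a weak module. A $V^{\otimes r}$-module is then a vector space with $r$ commuting $V$-module structures.

Let $\LV=(V\otimes\CC(\!(t)\!))/\operatorname{im}(L_{-1}+\partial_t)$. An $\LV$-module is \emph{smooth} if, for every $v\in V$, each vector is killed by $v\otimes t^N\CC[\![t]\!]$ for some $N$. The $V$-modules are the smooth $\LV$-modules on which the fields
\begin{equation}\label{eq:rel}
Y(\one,t)-\mathrm{id},\qquad D_{a,b}(t)=Y(a_{(-1)}b,t)-{:}Y(a,t)Y(b,t){:}\qquad(a,b\in V)
\end{equation}
vanish \cite[\S5.1]{FBZ}. We use the following known results.

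\begin{enumerate}
\item[(F1)] Let $V=C_2(V)+V_{\le d}$. A module generated by $w$ is spanned by the vectors $v^1_{(i_1)}\cdots v^k_{(i_k)}w$ with $v^j\in V_{\le d}$ and $i_1<\dots<i_k$ \cite[Lemma 2.4]{Miy}. Finitely generated modules are $\NN$-gradable with finite dimensional pieces, have finite length, and have projective covers \cite{Miy,Hua}. If $V$ is also rational, every module is a direct sum of simple modules \cite{ABD}.
\item[(F2)] A vector of a module that is killed by $L_{-1}$ is the image of $\one$ under a unique homomorphism from $V$. If $V$ is self-dual, then $L_1V_1=0$, and $a_{(1)}b=(a,b)\one$ defines a nondegenerate invariant form on the Lie algebra $V_1$ \cite{Li}.
\item[(F3)] Let $V$ be strongly rational. Then $V_1$ acts completely reducibly on modules \cite{DM,Mas}, and the fusion product $\boxtimes$ is rigid \cite{Hua2}. Coinvariants on stable curves have a dimension $N_g(W^\bullet)$ that is independent of the curve and is computed from the fusion rules by factorization \cite{DGT}.
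\end{enumerate}

\subsection{Smooth curves}\label{sec:smooth}
A smooth family of curves carries a sheaf $\Vc=\bigcup_k\Vc_{\le k}$ with a connection $\nabla$, and a local coordinate identifies $\Vc$ with $V\otimes\Oo$ \cite[Ch.~6]{FBZ}. On an affine open set $U$ one has the chiral Lie algebra
\[\Lc_U=H^0(U,\Vc\otimes\Omega)/\nabla H^0(U,\Vc).\]
Expansion at a puncture is a homomorphism $\Lc_U\to\LV$. Changes of coordinate act on $\LV$, and by Huang's formula \cite[\S6.5]{FBZ} they carry $V$-modules to $V$-modules.

A nowhere vanishing vector field $\xi$ gives a formal coordinate at every point, namely the time along its flow. So each $v\in V$ defines a section $v[\xi]$ of $\Vc$. If $\xi=u\,\partial_t$, then
\[e^{z\xi}t-t=u\cdot\rho(z),\qquad \rho(z)=z+\sum_{n\ge1}\rho_nz^{n+1},\qquad \rho_n=\frac{\partial_t(\xi^nt)}{(n+1)!}.\]
Write $T$ for the action of coordinate changes on $V$. In the trivialization given by $t$,
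\begin{equation}\label{eq:vxi}
v[\xi]=u^{L_0}\,T(\rho)\,v .
\end{equation}
For $v\in V_k$, the component of $T(\rho)v$ in $V_j$ is a polynomial in the $\rho_n$, homogeneous of degree $k-j$ when $\rho_n$ is given degree $n$. Its component in $V_k$ is $v$. Hence \eqref{eq:vxi} defines a regular section for every vector field $\xi$, with or without zeros. If $a\in V_1$ and $L_1a=0$, then $a\otimes dt$ is independent of $t$, and is a global section of $\Vc\otimes\Omega$.

\subsection{Reduced curves}
The stack $\Ugn$ is algebraic and locally of finite type. For a family $C\to S$ in $\Ugn$, let $\iota$ be the inclusion of the smooth locus and $\omega_C$ the relative dualizing sheaf. The usual differential extends to a derivation $\Oo_C\to\omega_C$ \cite{AE}. So a local section $\xi$ of $\mathcal Hom(\omega_C,\Oo_C)$ is a vector field that preserves $\Oo_C$.

\begin{defn}\label{def:F}
If $S\to\Ugn$ is smooth, let $\Fc_C\subset\iota_*(\Vc\otimes\Omega)$ be the $\Oo_C$-submodule generated by the local sections
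\[v[\xi]\otimes\alpha\qquad\big(v\in V,\ \ \xi\in\mathcal Hom(\omega_C,\Oo_C),\ \ \alpha\in\omega_C\big),\]
and by the sections $a\otimes dt$ with $a\in V_1$ and $L_1a=0$. For an arbitrary family, $\Fc_C$ is the image in $\iota_*(\Vc\otimes\Omega)$ of the pullback of this sheaf from the universal curve.
\end{defn}

We check that this makes sense. Formula \eqref{eq:vxi}, with $\xi$ in the role of $\partial_t$, writes $v[f\xi]$ as a combination of sections $v'[\xi]$ whose coefficients are polynomials in $f,\xi f,\xi^2f,\dots$. This is a polynomial identity in the jets of $f$ and $\xi$, so it holds for all $\xi$. It follows that the generators over an affine open set still generate after localization, and $\Fc_C$ is quasi-coherent. Next, $\mathcal Hom(\omega_C,\Oo_C)$ commutes with smooth base change. For functions $c_i$ on the base, $v[\sum c_i\xi_i]$ is a polynomial in the $c_i$, whose coefficients are spanned by its values at complex numbers. So $\Fc_C$ commutes with smooth base change, and defines a sheaf on the universal curve.

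\begin{remark}\label{rmk:gor}
On a Gorenstein family, let $\xi$ be a local generator of $\omega_C^{-1}$. The identity above shows that $v\otimes f\mapsto v[\xi]\otimes f\xi^{-1}$ identifies $\Fc_C$ locally with $V\otimes\Oo_C$. In particular, on the universal stable curve $\Fc_C$ is the sheaf $\Vc_C\otimes\omega_C$ of \cite{DGT}, since both are locally free in each weight and they agree outside codimension two.

At non-Gorenstein points other choices are conceivable. The proofs of factorization and of finite generation below apply to any quasi-coherent submodule of $\iota_*(\Vc\otimes\Omega)$ that equals $\Vc\otimes\Omega$ on the smooth locus.
\end{remark}

\subsection{Spaces and sheaves of coinvariants}
Let $C$ be a family over $\Spec B$ such that $C\setminus P_\bullet$ is affine. Fix formal coordinates $t_i$ and modules $W^i$ at the marked points $P_i$, and put $W^\bullet=\bigotimes_iW^i$. Sections of $\Fc_C$ act through their expansions at the $P_i$, and we set
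\[[W^\bullet]_{(C,P_\bullet)}=\frac{W^\bullet\otimes B}{H^0(C\setminus P_\bullet,\Fc_C)\cdot(W^\bullet\otimes B)}.\]
Since $C\setminus P_\bullet$ is affine, this commutes with base change.

\section{$V^{\otimes r}$-modules from singularities}\label{sec:Phi}

\subsection{The module $\Phi_Q$}
Let $Q$ be a point of a reduced curve $C$. Let $Q_1,\dots,Q_r$ be the points over it in the normalization, with coordinates $s_j$. Expansion embeds the stalk of $\Fc_C$ at $Q$ in $\bigoplus_jV\otimes\CC(\!(s_j)\!)$. Topological terms in this space are meant weight by weight. Thus a subspace is \emph{open} if, for each $k$, it contains $\bigoplus_jV_{\le k}\otimes s_j^N\CC[\![s_j]\!]$ for some $N$.

The closure $\widehat\Fc_Q$ of the stalk is open, because $\Oo_{C,Q}$ contains the conductor ideal. It depends only on $\widehat\Oo_{C,Q}$, because deformations of $(C,P_\bullet)$ map smoothly to deformations of the singularity.

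\begin{defn}
The module $\Phi_Q$ is the universal $V^{\otimes r}$-module with a vector $1_Q$ killed by $\widehat\Fc_Q$.
\end{defn}

To construct it, divide $U(\LV^{\oplus r})$ by the left ideal generated by $\widehat\Fc_Q$. Since the bracket is continuous, the vectors with open annihilator form a submodule, so this quotient is smooth. Then impose \eqref{eq:rel} for each of the $r$ actions.

\begin{remark}\label{rmk:node}
At a smooth point, $\Phi_Q=V$ by (F2). At a node, $\widehat\Fc_Q$ is spanned by the elements of negative degree on each branch, and by the pairs $(x,-\theta(x))$ of degree zero \cite[\S1.7]{DGK}. The module $\Phi(A(V))$ of \cite{DGK} is universal for a vector killed by these, so $\Phi_Q=\Phi(A(V))$.
\end{remark}

\subsection{Coinvariants and the relations \eqref{eq:rel}}
The next lemma lets us pass from Lie algebra modules to $V$-modules. Its proof adapts the analytic continuation of correlation functions in \cite[Ch.~10]{FBZ}.

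\begin{lem}\label{lem:rel}
Let $X$ be a smooth projective curve, possibly disconnected, and $\Sigma\subset X$ a finite set of points with coordinates. Let $M$ be a vector space with commuting smooth actions of $\LV$ indexed by $\Sigma$. Assume that each component of $X$ contains a point of $\Sigma$ at which the action is a $V$-module structure. Let $\overline M$ be the largest quotient of $M$ on which all the actions are $V$-module structures. Then $M$ and $\overline M$ have the same coinvariants under $\Lc_{X\setminus\Sigma}$.
\end{lem}

\begin{proof}
Write $Y_x$ and $D^x_{a,b}$ for the fields of the action at $x\in\Sigma$. For $j\ge0$, the noncommutative Wick formula gives
\[Y_x(c)_{(j)}D^x_{a,b}=D^x_{c_{(j)}a,\,b}+D^x_{a,\,c_{(j)}b}.\]
So the images of the coefficients of the fields \eqref{eq:rel} span a submodule, which is the kernel of $M\to\overline M$. We must show that an invariant functional $\phi$ on $M$ kills these images.

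Work on one component, again called $X$. The statement does not depend on the coordinates. So we may take the coordinate at each $x\in\Sigma$ to be $f-f(x)$, for one rational function $f$ that is regular and unramified along $\Sigma$. Let $a\in V$ and $m\in M$. By the strong residue theorem \cite[\S9.2]{FBZ}, there is a rational function $G_a(m)$ whose expansion at each $x\in\Sigma$ is $\phi(Y_x(a,s)m)$. Its poles outside $\Sigma$ are bounded by those of the section $a[\partial_f]$, independently of $m$.

Fix $a,b,m$, and choose $K\geq 0$ with $a_{(j)}b=0$ for $j\ge K$. For $x,y\in\Sigma$ put
\[H_{xy}(s,s')=\big(f(x)+s-f(y)-s'\big)^K\,\phi\big(Y_x(a,s)Y_y(b,s')m\big).\]
The two fields may be interchanged here, so $H_{xy}$ has poles of bounded order in both variables. Fix $y$ and a power of $s'$. The corresponding coefficients, as $x$ varies, are the expansions of one rational function, a finite sum of terms $f^iG_a(m')$. This function lies in $\Lambda=H^0(X,\Oo(\Delta))$, for a divisor $\Delta$ independent of $y$ and of the power of $s'$. Enlarging $\Delta$, the same holds with the variables exchanged.

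Write the family $(H_{xy})$ as $\sum e_i\otimes c_i$, where $e_i$ is a basis of $\Lambda$. Each $c_i$ is a finite linear combination of coefficients in the first variable, so it also comes from $\Lambda$. Thus the $H_{xy}$ are the expansions of a single $H\in\Lambda\otimes\Lambda$.

Apply $\partial_f^K/K!$ to $H$ in the first variable and restrict to the diagonal. By the usual formula for the normally ordered product of local fields, the result has expansion $\phi({:}Y_x(a,s)Y_x(b,s){:}\,m)$ at every $x$. Subtracting it from $G_{a_{(-1)}b}(m)$ gives a rational function with expansions $\phi(D^x_{a,b}(s)m)$. One of these expansions vanishes by hypothesis, so all of them do. The same reasoning applies to $G_\one(m)-\phi(m)$.
\end{proof}

\section{Factorization presentations}\label{sec:main}

In this section $(C,P_\bullet,t_\bullet)$ is a connected reduced pointed curve with $C\setminus P_\bullet$ affine, and the $W^i$ are arbitrary modules. Let $\Ct$ be the normalization, and $Q_1,\dots,Q_r$ all the points over the singularities. Put $\Phi_C=\bigotimes_{Q\in\operatorname{Sing}C}\Phi_Q$. We write $\mathbb V$ for the right exact functor $M\mapsto[W^\bullet\otimes M]_{(\Ct,P_\bullet\cup Q_\bullet)}$ on $V^{\otimes r}$-modules.

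\begin{defn}
A $V^{\otimes r}$-module is \emph{factorizable} if it is a direct sum of tensor products $X^1\otimes\dots\otimes X^r$ of $V$-modules. A \emph{factorization resolution} is a resolution by factorizable modules.
\end{defn}

\begin{thm}\label{thm:main}
Let $V$ be any VOA of CFT type, and let $C$ have arbitrary singularities.
\begin{enumerate}
\item[(a)] The module $\Phi_C$ has a factorization resolution.
\item[(b)] Every factorization resolution $\cdots\xrightarrow{\alpha}\bigoplus(X^1\otimes\dots\otimes X^r)\to\Phi_C\to0$ gives a presentation
\[[W^\bullet]_{(C,P_\bullet)}\cong\frac{\bigoplus\,[W^\bullet\otimes X^1\otimes\dots\otimes X^r]_{(\Ct,P_\bullet\cup Q_\bullet)}}{\operatorname{Image}(\mathbb V(\alpha))}.\]
\item[(c)] If $V$ is $C_2$-cofinite, every term of the resolution can be taken to be a finite sum of tensor products of finitely generated indecomposable projective $V$-modules.
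\end{enumerate}
\end{thm}

The theorem rests on \eqref{eq:intro}. We prove this for infinitesimal deformations of $C$ as well, since that is needed to construct the sheaves.

Let $C_B$ be a deformation of the coordinatized curve over a finite dimensional local $\CC$-algebra $B$. Let $Z\subset C\setminus P_\bullet$ be a nonempty finite set containing the singular points, and let $Q_\bullet$ now be its preimage in $\Ct$. Put $\Ct_B=\Ct\times\Spec B$. As $C\setminus Z$ is smooth and affine, we can choose an isomorphism of deformations $C_B\setminus Z\cong\Ct_B\setminus Q_\bullet$. Let $\widehat\Fc_Z$ be the closure of $\Gamma=H^0(C_B\setminus P_\bullet,\Fc_{C_B})$ in $\bigoplus_jV\otimes B(\!(s_j)\!)$. Let $\Phi_Z$ be the universal $B$-module with commuting $B$-linear $V$-module structures at the $Q_j$ and a vector $1_Z$ killed by $\widehat\Fc_Z$. For $B=\CC$, this is $\bigotimes_{Q\in Z}\Phi_Q$.

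\begin{prop}\label{prop:main}
The map $w\mapsto w\otimes1_Z$ induces an isomorphism
\[[W^\bullet]_{(C_B,P_\bullet)}\cong[W^\bullet\otimes\Phi_Z]_{(\Ct_B,P_\bullet\cup Q_\bullet)}.\]
\end{prop}

\begin{proof}
Let $\Gamma^\circ\supset\Gamma$ be the space of sections of $\Vc\otimes\Omega$ over $C_B\setminus(P_\bullet\cup Z)$, and let $\Lc$ be the chiral Lie algebra of this open set. Give $\Gamma^\circ$ the topology defined by expansion at $Q_\bullet$.

\smallskip\noindent
\textbf{Step (A)} The subspace $\Gamma$ is open. Let $A$ and $\widetilde A$ be the rings of functions on $C_B\setminus P_\bullet$ and $\Ct_B\setminus P_\bullet$. Both lie in the ring of functions on $C_B\setminus(P_\bullet\cup Z)$. The subring they generate is integral over each of them modulo nilpotents, and hence is finite over each. It agrees with each away from $Z$. Intersecting the two conductors gives a common ideal $\mathfrak c$ of $A$ and $\widetilde A$, cosupported over $Z$. We may shrink $\mathfrak c$ so that it vanishes at every point of $Z$.

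Now $\Gamma^\circ/\Gamma$ is an $A$-module supported on $Z$, and $G=H^0(\Ct_B\setminus P_\bullet,\Vc_{\le k}\otimes\Omega)$ is finitely generated over $\widetilde A$. So $\mathfrak c^NG\subset\Gamma$ for some $N$, as required.

\smallskip\noindent
\textbf{Step (B)} Induction, as in the nodal arguments of \cite{TUY,DGT}. Let $U$ be the enveloping algebra of $\Lc$ over $B$, and put $I=U/U\Gamma$. Regard $W^\bullet\otimes B$ as a right $U$-module by the antipode. Then
\[(W^\bullet\otimes I)_{\Lc}=(W^\bullet\otimes B)\otimes_UI=[W^\bullet]_{(C_B,P_\bullet)}.\]
By Step (A), every vector of $I$ has open annihilator. Since $\Ct\setminus P_\bullet$ is affine, $\Gamma^\circ$ is dense in $\bigoplus_jV\otimes B(\!(s_j)\!)$. So an $\Lc$-module with open annihilators is the same thing as a $B$-module with commuting smooth actions of $\LV$ at the $Q_j$. Among these, $I$ is universal for a vector killed by $\widehat\Fc_Z$. Therefore $\overline I=\Phi_Z$.

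\smallskip\noindent
\textbf{Step (C)} Imposing the relations. Replace the sections $P_i$ of $\Ct_B$ and their coordinates by constant ones. This changes the action on $W^i\otimes B$ by a nilpotent translation and a change of coordinate, so it remains a $V$-module. Also $\Lc$ is the chiral Lie algebra of $\Ct\setminus(P_\bullet\cup Q_\bullet)$ tensored with $B$. Each component of $\Ct$ contains some $P_i$. Hence Lemma \ref{lem:rel} applies to $M=W^\bullet\otimes I$, for which $\overline M=W^\bullet\otimes\Phi_Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $M$ be a $V^{\otimes r}$-module and $m\in M$. Let $X^j$ be the submodule generated by $m$ under the $j$th action. Since the actions commute,
\[X^1\otimes\dots\otimes X^r\to M,\qquad u_1m\otimes\dots\otimes u_rm\mapsto u_1\cdots u_rm\]
is a well defined homomorphism. Summing over a set of generators gives a factorizable module that surjects onto $M$. Repeating this with the successive kernels proves (a).

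For (b), apply $\mathbb V$ to the resolution. The cokernel of $\mathbb V(\alpha)$ is $\mathbb V(\Phi_C)$, which is $[W^\bullet]_{(C,P_\bullet)}$ by Proposition \ref{prop:main}.

For (c), note that $V^{\otimes r}$ is $C_2$-cofinite. By (F1), each $X^j$ above is a quotient of a finite sum of indecomposable projectives. A tensor product of these has finite length. Since $\Phi_C$ is cyclic, each successive kernel is finitely generated, and all the sums can be taken finite. \qed

\section{Consequences}\label{sec:cons}

Let $Q$ be a singularity with $r$ branches. Let $C_Q$ be the curve obtained from $r$ copies of $\mathbb P^1$ by joining their origins according to $\widehat\Oo_Q\subset\prod_j\CC[\![s_j]\!]$. We mark its $r$ points at infinity.

\begin{cor}\label{cor:rat}
Let $V$ be rational and $C_2$-cofinite. For simple modules $S^1,\dots,S^r$, let $m_Q(S^\bullet)$ be the dimension of the subspace of $S^1\otimes\dots\otimes S^r$ killed by $\widehat\Fc_Q$. Then
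\[\Phi_Q\cong\bigoplus_{S^\bullet}(S^1\otimes\dots\otimes S^r)^{\oplus m_Q(S^\bullet)},\qquad m_Q(S^\bullet)=\dim\,[(S^1)'\otimes\dots\otimes(S^r)']_{C_Q}<\infty.\]
So coinvariants on $C$ are a finite direct sum of coinvariants on $\Ct$, with multiplicities that depend only on the singularities.
\end{cor}

\begin{proof}
By (F1), $\Phi_Q$ is a finite sum of tensor products of simple modules. Its universal property gives the multiplicities. For the second formula, apply \eqref{eq:intro} to $C_Q$. For simple $S$ and $X$, the space $[S'\otimes X]_{\mathbb P^1}$ has dimension one if $X\cong S$, and is zero otherwise.
\end{proof}

\begin{cor}[Propagation of vacua]\label{cor:prop}
Let $P$ be a further smooth section of $C_B$, disjoint from $P_\bullet$. Then $w\mapsto w\otimes\one$ induces an isomorphism $[W^\bullet]_{(C_B,P_\bullet)}\cong[W^\bullet\otimes V]_{(C_B,P_\bullet\cup P)}$.
\end{cor}

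\begin{proof}
Choose $Z$ not containing $P$, and a trivialization of $C_B\setminus Z$. By (F2), $\Phi_{Z\cup P}=\Phi_Z\otimes V$. Apply Proposition \ref{prop:main} to the left side with the set $Z\cup P$, and to the right side with the set $Z$.
\end{proof}

\begin{thm}\label{thm:coh}
Let $V$ be $C_2$-cofinite, and let $W^1,\dots,W^n$ be finitely generated modules, with chosen $\NN$-gradings. Then their coinvariants form a coherent sheaf $\mathbb V(V;W^\bullet)$ on $\Ugn$, which extends the sheaf of coinvariants on $\Mgn$.
\end{thm}

\begin{proof}
Consider a smooth chart $\Spec B\to\Ugn$ over which coordinates exist and $P=\sum P_i$ is relatively ample. We first show that $[W^\bullet]_{(C,P_\bullet)}$ is finitely generated over $B$, by a reduction of degree as in \cite{AN}.

Take $d$ as in (F1). Choose a coherent subsheaf $\mathcal G\subset\Fc_C$ that equals $\Vc_{\le d}\otimes\Omega$ on the smooth locus, and $N\geq 0$ with $H^1(C,\mathcal G(NP))=0$. Let $v\in V_{\le d}$ be homogeneous and $m>d+N$. Then $\mathcal G$ has a section over $C\setminus P_\bullet$ with expansion $v\otimes t_i^{-m}$ at $P_i$ and $0$ at the other marked points, up to errors in $V_{\le d}\otimes t_j^{-N}B[\![t_j]\!]$. The errors raise degree by at most $d+N-1$, while $v_{(-m)}$ raises it by at least $d+N$. So for homogeneous $w\in W^\bullet$, the result of applying $v_{(-m)}$ to its $i$th factor is equivalent to a sum of terms of lower degree.

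By (F1), these operators $v_{(-m)}$ have images spanning a graded subspace of finite codimension in each $W^i$. Hence every vector of sufficiently large degree in $W^\bullet$ is equivalent to one of lower degree. This proves finite generation.

If a marked section carrying $V$ is added, the propagation map is a map of finitely generated modules. By Corollary \ref{cor:prop}, it is an isomorphism modulo every power of every maximal ideal, so it is an isomorphism. Any family acquires, \'etale locally, enough smooth sections to make $P$ ample. The propagation maps commute with one another, so the resulting sheaves glue.

Finally, changes of coordinates act on the $W^i$ compatibly with their action on $\LV$, with rescalings acting through the gradings. This gives descent data as in \cite[\S8]{DGT}. Agreement on $\Mgn$ follows from Remark \ref{rmk:gor}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

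\subsection{Graded singularities}\label{sec:graded}
Let $A\subset\prod_{i=1}^m\CC[s_i]$ be a graded Gorenstein subalgebra of finite codimension, with $A_0=\CC$. Complete $\Spec A$ to a curve $C_A$ by adding marked points $P_i$ at infinity, with coordinates $t_i=1/s_i$. On $\Spec A$, the sheaf $\omega^{-1}$ has a homogeneous generator $\xi=(\gamma_it_i^{1-a}\partial_{t_i})_i$, with $\gamma_i\neq0$.

Let $v\in V_k$ and $f=(f_is_i^d)_i\in A_d$. By \eqref{eq:vxi}, the section $v[\xi]\otimes f\xi^{-1}$ acts on $W^i$ as
\begin{equation}\label{eq:graded}
f_i\gamma_i^{k-1}\sum_{j\le k}(v^j)_{(j-1-d-a(k-1))},\qquad v^j\in V_j,\quad v^k=v.
\end{equation}
The terms with $j<k$ vanish if $a=1$ or if $v$ is primary. The operator raises degree by $d+a(k-1)$. These sections span $H^0(C_A\setminus P_\bullet,\Fc)$, by Remark \ref{rmk:gor}. Those with $k=0$ act on $W^\bullet$ by zero, by the residue theorem. We use two families of examples.

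\smallskip\noindent
\emph{Plane singularities.} For $p\ge3$, let $A$ be generated by $x=(s_i^p)_i$ and $y=(i\,s_i^{p+1})_i$, where $i=1,\dots,m$. Call the curve $C_{p,m}$. Its singularity is $\prod_{i=1}^m(y^p-i^px^{p+1})=0$, and adjunction gives $a=mp(p+1)-2p-1>p$. Also $A_d=0$ for $0<d<p$. So if $k\ge1$ and $(k,d)\ne(1,0)$, every mode index in \eqref{eq:graded} is at most $-pk/2$. Put
\[J_p=\operatorname{span}\{v_{(i)}u\ :\ u\in V,\ v\in V_j,\ j\ge1,\ i\le-pj/2\}\subset C_2(V).\]
If $L_1V_1=0$, the sections with $(k,d)=(1,0)$ give the diagonal action of $V_1$. There is then a surjection
\begin{equation}\label{eq:plane}
[V^{\otimes m}]_{C_{p,m}}\twoheadrightarrow\big((V/J_p)^{\otimes m}\big)_{V_1}.
\end{equation}

\noindent
\emph{Elliptic $m$-fold points.} Let $A$ consist of the tuples $(f_i)$ with $f_1(0)=\dots=f_m(0)$ and $\sum f_i'(0)=0$. Call the curve $E_m$. It is a smoothable Gorenstein curve of genus one \cite{Smy}, and we may take $\xi=(\partial_{t_i})_i$. For a module $W$, put
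\[F(W)=W/\operatorname{span}\{v_{(-1)}w\ :\ v\in V_{\ge1},\ w\in W\}.\]
The zero modes $v_{(0)}$ form a nonnegatively graded Lie algebra $\h$ that acts on $F(W)$. In \eqref{eq:graded}, the sections with $d=0$ give the diagonal action of $\h$. Those with $d,k\ge1$ have images that vanish in $\bigotimes_iF(W^i)$. So there is a surjection
\begin{equation}\label{eq:ell}
[W^\bullet]_{E_m}\twoheadrightarrow\big(F(W^1)\otimes\dots\otimes F(W^m)\big)_\h .
\end{equation}

\subsection{The converse to coherence}
Functionals that vanish on $C_2(V)$ were used in \cite[Theorem 2.7]{Miy} to characterize $C_2$-cofiniteness by weak modules. By \eqref{eq:plane}, they give conformal blocks once they are invariant under $V_1$. The work is to produce enough invariants.

\begin{thm}\label{thm:conv}
Assume that $V_1=[V_1,V_1]$, or that $V$ is self-dual and $C_1$-cofinite. Then $V$ is $C_2$-cofinite if and only if $[V^{\otimes n}]_{(C,P_\bullet)}$ is finite dimensional for every pointed curve with plane singularities and with $C\setminus P_\bullet$ affine.
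\end{thm}

\begin{proof}
One direction is Theorem \ref{thm:coh}. For the other, put $\g=V_1$. In both cases $L_1\g=0$, by (F2) or because $L_1$ commutes with the action of $\g$. So the right side of \eqref{eq:plane} is finite dimensional for all $p$ and $m$. Recall that $[\g,\g]\cap\operatorname{rad}\g$ acts by zero on every irreducible finite dimensional representation.

\smallskip\noindent
\textbf{Step (A)} We show that $\g=\z\oplus[\g,\g]$ with $\z$ central. If $\g$ is perfect, take $\z=0$. Otherwise $V$ is self-dual, and we take $\z$ to be the center, which is $[\g,\g]^\perp$. It suffices to rule out a nonzero $z\in\z\cap[\g,\g]$.

For such a $z$, the derivation $z_{(0)}$ is nilpotent on each $V_j$. Choose $\kappa$ so that $z_{(0)}^{\kappa+1}$ kills a finite set of strong generators. Then $z_{(0)}^{\kappa j+1}V_j=0$. Let $\epsilon\colon V\to V_0=\CC$ be the projection, and put $\phi_n=\epsilon\circ z_{(1)}^n$. This functional is supported in degree $n$, and is $\g$-invariant because $z$ is central. It is nonzero, since $\phi_n(b_{(-1)}^n\one)=n!\,(z,b)^n$ for $b\in\g$. For $v\in V_j$, the commutator formula gives
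\[(\operatorname{ad}z_{(1)})^l\,v_{(i)}=\sum_{e\le\kappa j}\binom le\big(z_{(1)}^{l-e}z_{(0)}^ev\big)_{(i+e)}.\]
Take $p=2\kappa+4$. If $j\ge1$ and $i\le-pj/2$, every mode on the right has index at most $-2$, so $\epsilon$ kills its image. Thus every $\phi_n$ vanishes on $J_p$. This contradicts the finiteness of $(V/J_p)_\g$.

\smallskip\noindent
\textbf{Step (B)} Let $\mathfrak s=\g/\operatorname{rad}\g$, and let $m$ be a common multiple of the dimensions of its fundamental representations. Then $E^{\otimes m}$ has a nonzero invariant for every irreducible finite dimensional $\mathfrak s$-module $E$. For fundamental $E$, use a power of the determinant. For general $E$, view these invariants as sections of line bundles on the $m$th power of the flag variety, and multiply them.

\smallskip\noindent
\textbf{Step (C)} Consider the graded Poisson algebra $R=V/C_2(V)$. Let $R^0$ be the generalized zero eigenspace of $\z$, a direct summand of $R$ as a $\g$-module. If $R^0_n\ne0$, it has an irreducible quotient $E$, and by Step (A) this is an $\mathfrak s$-module. By Step (B), $(R^{\otimes m})_\g$ is then nonzero in degree $mn$. As $J_p\subset C_2(V)$, it follows that $R^0$ is finite dimensional. If $\z=0$, we are done.

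Otherwise, each $z\in\z$ is nilpotent in $R$, since $z^n\in R^0_n$. In characteristic zero, derivations preserve the nilradical $\mathfrak n$. So $\{z,R\}\subset\mathfrak n$, and $\z$ acts trivially on $R/\mathfrak n$. Hence $R/\mathfrak n$ is a quotient of $R^0$. Since $R$ is finitely generated, it is finite dimensional.
\end{proof}

\subsection{Failure of local freeness}

\begin{thm}\label{thm:jump}\leavevmode
\begin{enumerate}
\item[(a)] Let $V\ne\CC$ be strongly rational. There are a smoothable Gorenstein pointed curve $C$ and simple modules $W^i$ with $\dim[W^\bullet]_{(C,P_\bullet)}>N_g(W^\bullet)$.
\item[(b)] Let $V$ be the Ising VOA, and $Q$ any reduced curve singularity other than the node. The same inequality holds on $C_Q$ for suitable simple modules.
\end{enumerate}
In (a), and in (b) when $Q$ is smoothable, $\mathbb V(V;W^\bullet)$ is therefore not locally free.
\end{thm}

For (a) we need a refinement of Nahm's bound on fusion products \cite{Nah,Miy2}. Let $V$ be strongly rational, and grade each simple module starting in degree zero. For a finite dimensional $\h$-module $M$, put $h(M)=\dim M_\h$. Call a finite increasing filtration of $M$ \emph{compatible} if $\h_eM_{\le d}\subset M_{\le d+e}$. A \emph{degeneration} of $M$ is a module obtained by passing finitely many times to the associated graded of a compatible filtration.

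Degeneration does not decrease $h$, and it is preserved by tensoring with a graded module. Moreover, given a quotient of $M$, each degeneration of $M$ surjects onto a degeneration of that quotient.

\begin{lem}\label{lem:nahm}
For finitely generated modules $W^i$, the $\h$-module $F(W^1)\otimes\dots\otimes F(W^j)$ surjects onto a degeneration of $F(W^1\boxtimes\dots\boxtimes W^j)$.
\end{lem}

\begin{proof}
By the preceding remarks and induction, we may assume $j=2$. Let $\mathcal Y$ be the universal intertwining operator. Let $\pi(w_1\otimes w_2)$ be the image of $\mathcal Y(w_1,1)w_2$ in the finite dimensional graded space $F(W^1\boxtimes W^2)$. The image of $\pi$ is stable under $L_0$. So it contains the classes of all coefficients of $\mathcal Y$, and $\pi$ is onto. By the Jacobi identity, $\pi$ is $\h$-linear, and for $v\in V_{\ge1}$,
\[\pi(v_{(-1)}w_1\otimes w_2)=\sum_{i\ge0}\pi(w_1\otimes v_{(i)}w_2),\qquad \pi(w_1\otimes v_{(-1)}w_2)=-\sum_{i\ge0}(-1)^i\pi(v_{(i)}w_1\otimes w_2).\]
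Filter the target by total degree in $W^1\otimes W^2$. The right sides have lower degree than the left sides, so $\gr\pi$ factors through $F(W^1)\otimes F(W^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}(a)]
Suppose first that $V$ is its only simple module, so that $N_g(V)=1$. On $C_{3,1}$, the operators \eqref{eq:graded} with $k\ge1$ raise degree by at least $3$, apart from the zero modes of $V_1$. The vacuum and the conformal vector are nonzero and $V_1$-invariant. By (F3), they are independent in the coinvariants.

Now suppose that there is another simple module. Let $W$ be the sum of all simple modules, one from each isomorphism class, and put $E=F(W)$. Let $\mathsf N$ be the matrix of fusion with $W$. By rigidity it is symmetric, with positive entries. Let $\lambda$ be its Perron--Frobenius eigenvalue. As $m\to\infty$,
\begin{equation}\label{eq:PF}
N_1(W^{\otimes m})=\Tr\mathsf N^m\sim\lambda^m,\qquad[W^{\boxtimes m}:V]\sim c\,\lambda^m\quad\text{with }c>0.
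\end{equation}
Coinvariants are additive in each module. So by \eqref{eq:ell}, it suffices to show that $h(E^{\otimes m})/\lambda^m$ is unbounded.

\smallskip\noindent
\textbf{Step (A)} There is a quotient $E'$ of $E$ on which $\h$ acts nontrivially and with trace zero. Since $W\cong W'$, the degree zero part $W_0$ is a self-dual $V_1$-module. If it is nontrivial, take $E'=W_0$.

Otherwise take $E'=W_0\oplus(F(W)_1)_{V_1}$, on which $\h$ acts nilpotently. Let $w\in W_0$ be a nonzero vector in a simple summand other than $V$. We claim that $L_{-1}w\ne0$ in $E'$. This vector is $V_1$-invariant, so by (F3) it is enough to see that it is nonzero in $F(W)_1$. If not, then $L_{-1}w=\sum a^i_{(-1)}w_i$, where the $a^i$ are a basis of $V_1$ and $w_i\in W_0$. Applying $b_{(1)}$ gives $\sum(b,a^i)w_i=0$ for all $b\in V_1$. Hence all $w_i$ vanish and $L_{-1}w=0$, contrary to (F2).

\smallskip\noindent
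\textbf{Step (B)} We find an invariant that does not come from fusion. By Lemma \ref{lem:nahm}, $E^{\otimes j}$ has a quotient $G_j$ that is a degeneration of $F(W^{\boxtimes j})$. Choose a homogeneous $x\in\h$ that acts nontrivially on $E'$. Choose a nonzero polynomial $\chi$ with $\chi(x)=0$ on $E$, taking a monomial if $\deg x>0$. Then $\chi(x)=0$ on $F(W^{\boxtimes j})$, and so on $G_j$, for every $j$.

However, $\chi(x)\neq0$ on $E'^{\otimes j}$ for large $j$. Indeed, either $x$ has an eigenvalue $\mu\ne0$ on $E'$, and so has the eigenvalue $j\mu$ on $E'^{\otimes j}$, or it is nilpotent and $x^j\ne0$ on $E'^{\otimes j}$. Fix such a $j$. Then $E^{\otimes j}\to E'^{\otimes j}$ does not factor through $G_j$.

Let $b=\dim E'$. The determinant of $E'$ is an invariant functional on $E\otimes E^{\otimes(b-1)}$, whose left kernel is $\ker(E\to E')$. Its $j$th tensor power is therefore an invariant functional $u$ on
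\[X=E^{\otimes j}\otimes E^{\otimes(b-1)j}\]
that does not factor through the quotient $\overline X=G_j\otimes E^{\otimes(b-1)j}$.

\smallskip\noindent
\textbf{Step (C)} We count invariant functionals on $X^{\otimes(n+1)}$. Place $u$ on one factor, and an invariant functional of $\overline X^{\otimes n}$ on the others. Since $u\notin\overline X^*$, the $n+1$ subspaces so obtained are linearly independent. Put $e=bj$. Using Lemma \ref{lem:nahm} again, and $F(V)=\CC$, we get
\[h\big(E^{\otimes e(n+1)}\big)\ge(n+1)\,h\big(\overline X^{\otimes n}\big)\ge(n+1)\,h\big(F(W^{\boxtimes en})\big)\ge(n+1)\,[W^{\boxtimes en}:V].\]
By \eqref{eq:PF}, the ratio of the right side to $\lambda^{e(n+1)}$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}(b)]
Let $\Oo$ be the complete local ring at $Q$, and $\omega$ its dualizing module. We claim that every $\xi\in\operatorname{Hom}(\omega,\Oo)$ vanishes to order at least two on each branch.

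Suppose that $\xi$ has order at most one on the branch with coordinate $s$. Since $Q$ is singular, some $\alpha\in\omega$ has a pole on this branch, and then $\xi(\alpha)$ is a unit. So $\omega=\Oo\alpha$, and the pole is simple. Now $\Oo$ is the annihilator of $\omega$ under the residue pairing, so it contains $s\CC[\![s]\!]$, extended by zero. Thus $\Oo=\CC[\![s]\!]\times_\CC\Oo'$, where $(\Oo',\mathfrak m')$ is the local ring of the other branches. The dualizing module of $\Oo'$ consists of the elements of $\omega$ that vanish on our branch, and so equals $\mathfrak m'\alpha$. Hence $\operatorname{End}(\mathfrak m')=\Oo'$, which forces $\Oo'$ to be regular. Then $Q$ is a node, a contradiction.

Let $v\in V_k$ with $k\ge2$. On a branch where $\xi$ is zero, so is $v[\xi]$. On a branch where $\xi$ has order $c\ge2$, the coefficient $\rho_n$ has order at least $n(c-1)$, and any $\alpha\in\omega$ has order at least $-c$. By \eqref{eq:vxi}, the component of $v[\xi]\otimes\alpha$ in $V_j$ has order at least
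\[jc+(k-j)(c-1)-c=j-1+(k-1)(c-1)\ge j.\]
So it lowers degree. The sections $\one\otimes\alpha$ act by zero, and $V_1=0$. Therefore $\widehat\Fc_Q$ kills every tensor product of lowest weight vectors, and $m_Q(S^\bullet)\ge1$ for all $S^\bullet$.

Take $S^1$ of conformal weight $1/16$, and $S^j=V$ for $j>1$. The fusion rules are graded by $\mathbb Z/2$, with $S^1$ odd, so $N_g(S^\bullet)=0$ for every $g$. Corollary \ref{cor:rat} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The cusp}
The curve $E_1$ is the cuspidal cubic. On it, the operators \eqref{eq:graded} are $v_{(0)}$ and the $v_{(-d)}$ with $d\ge2$. Writing $C_2(W)$ for the span of the vectors $v_{(-2)}w$, we get
\begin{equation}\label{eq:cusp}
[W]_{E_1}=\big(W/C_2(W)\big)_\h .
\end{equation}
This is the zeroth Poisson homology of $V/C_2(V)$ with coefficients in $W/C_2(W)$, which appears in genus one in the work of van Ekeren and Heluani \cite{vEH}. By Corollary \ref{cor:rat}, it gives the multiplicities at a cusp on a curve of any genus. In this sense $V/C_2(V)$ does for a cusp what $A(V)$ does for a node.

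\begin{cor}\label{cor:cusp}
Let $V$ be strongly rational. All the sheaves $\mathbb V(V;W^\bullet)$ are vector bundles on the stacks of pointed curves with at worst nodes and cusps if and only if $\dim(S/C_2(S))_\h\le N_1(S)$ for every simple module $S$.
\end{cor}

\begin{proof}
The condition is necessary, by \eqref{eq:cusp}. If it holds, then equality holds, by Theorem \ref{thm:coh} and semicontinuity. By Corollary \ref{cor:rat}, the dimension of coinvariants is then unchanged when each cusp is replaced by an elliptic tail. So it always equals $N_g(W^\bullet)$. The stacks are smooth, so a coherent sheaf with constant fiber dimension is locally free.
\end{proof}

\subsection{Virasoro minimal models}

\begin{prop}\label{prop:vir}
The $(p,q)$ minimal model, with $2\le p<q$ coprime, satisfies the conditions of Corollary \ref{cor:cusp} if and only if $p=2$. In that case its modules define vector bundles on Schubert's moduli of pseudostable curves.
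\end{prop}

\begin{proof}
The simple modules are $L_{r,s}\cong L_{p-r,q-s}$, with $0<r<p$ and $0<s<q$. By the fusion rules, each summand of a square $X\boxtimes X$ of a simple module has a label with $r$ and $s$ both odd. If $p>2$, let $S=L_{2,1}$ when $p$ is even, and $S=L_{1,2}$ when $p$ is odd. Then $S$ has no such label, so $N_1(S)=0$. As $V_1=0$, the lowest weight vector of $S$ survives in \eqref{eq:cusp}, and the condition fails.

Let $p=2$ and $q=2k+1$. Each simple module is $S=L_{1,2j}$ for a unique $1\le j\le k$. For $1\le i\le k$, it occurs in $L_{1,i}\boxtimes L_{1,i}$ exactly when $i>k-j$, and then once. So $N_1(S)=j$.

In \eqref{eq:cusp}, the images of $L_{-1},L_{-3},L_{-4},\dots$ vanish. These span an ideal in the negative part of the Virasoro algebra. So \eqref{eq:cusp} is a quotient of $\CC[L_{-2}]/(\sigma)$, where $\sigma$ is the image of the singular vector of degree $2j$ in the Verma module. The formula of Benoit and Saint-Aubin \cite{BSA} writes this vector as a sum of the monomials $L_{-n_1}\cdots L_{-n_l}$ over all compositions of $2j$, each with nonzero coefficient. Hence $\sigma$ is a nonzero multiple of $L_{-2}^j$, and the dimension is at most $j$.
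\end{proof}

\section{Questions}\label{sec:q}

The hypotheses of Theorem \ref{thm:conv} serve only to control the diagonal action of $V_1$. We have not been able to remove them.

\begin{question}
Does Theorem \ref{thm:conv} hold for every VOA of CFT type?
\end{question}

When $V$ is not holomorphic, the proof of Theorem \ref{thm:jump}(a) uses singularities of large embedding dimension. It leaves open what happens at plane singularities.

\begin{question}
Do the $(2,2k+1)$ minimal models define vector bundles on all curves with plane singularities?
\end{question}

\begin{thebibliography}{AFSW}
\bibitem[ABD]{ABD} T.~Abe, G.~Buhl, C.~Dong, \emph{Rationality, regularity, and $C_2$-cofiniteness}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem[AN]{AN} T.~Abe, K.~Nagatomo, \emph{Finiteness of conformal blocks over compact Riemann surfaces}, Osaka J. Math. 40 (2003).
\bibitem[AFSW]{AFSW} J.~Alper, M.~Fedorchuk, D.~Smyth, F.~van der Wyck, \emph{Second flip in the Hassett--Keel program: a local description}, Compos. Math. 153 (2017).
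\bibitem[AE]{AE} B.~Ang\'eniol, F.~El Zein, \emph{La classe fondamentale relative d'un cycle}, M\'em. Soc. Math. France 58 (1978).
\bibitem[BF]{BF} P.~Belkale, N.~Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, Algebr. Geom. 6 (2019).
\bibitem[BSA]{BSA} L.~Benoit, Y.~Saint-Aubin, \emph{Degenerate conformal field theories and explicit expressions for some null vectors}, Phys. Lett. B 215 (1988).
\bibitem[DGK]{DGK} C.~Damiolini, A.~Gibney, D.~Krashen, \emph{Factorization presentations}, arXiv preprint (2022).
\bibitem[DGK2]{DGK2} C.~Damiolini, A.~Gibney, D.~Krashen, \emph{Conformal blocks on smoothings via mode transition algebras}, arXiv:2307.03767.
\bibitem[DGT]{DGT} C.~Damiolini, A.~Gibney, N.~Tarasca, \emph{On factorization and vector bundles of conformal blocks from vertex algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
\bibitem[DGRZ]{DGRZ} C.~Dong, X.~Gao, L.~Ren, Y.~Zhu, \emph{Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras}, arXiv:2612.50767.
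\bibitem[DM]{DM} C.~Dong, G.~Mason, \emph{Rational vertex operator algebras and the effective central charge}, Int. Math. Res. Not. (2004).
\bibitem[vEH]{vEH} J.~van Ekeren, R.~Heluani, \emph{The first chiral homology group}, Comm. Math. Phys. 405 (2024).
\bibitem[FBZ]{FBZ} E.~Frenkel, D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem[Hua]{Hua} Y.-Z.~Huang, \emph{Cofiniteness conditions, projective covers and the logarithmic tensor product theory}, J. Pure Appl. Algebra 213 (2009).
\bibitem[Hua2]{Hua2} Y.-Z.~Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. 10 (2008).
\bibitem[Li]{Li} H.~Li, \emph{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994).
\bibitem[Mas]{Mas} G.~Mason, \emph{Lattice subalgebras of strongly regular vertex operator algebras}, in Conformal field theory, automorphic forms and related topics, Springer, 2014.
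\bibitem[Miy]{Miy} M.~Miyamoto, \emph{Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness}, Duke Math. J. 122 (2004).
\bibitem[Miy2]{Miy2} M.~Miyamoto, \emph{$C_1$-cofiniteness and fusion products for vertex operator algebras}, in Conformal field theories and tensor categories, Springer, 2014.
\bibitem[Naf]{Naf} E.~Nafcha, \emph{Nodal degeneration of chiral algebras I, II}, arXiv:2603.30037 and arXiv:2606.13986.
\bibitem[NT]{NT} K.~Nagatomo, A.~Tsuchiya, \emph{Conformal field theories associated to regular chiral vertex operator algebras I}, Duke Math. J. 128 (2005).
\bibitem[Nah]{Nah} W.~Nahm, \emph{Quasi-rational fusion products}, Internat. J. Modern Phys. B 8 (1994).
\bibitem[Sch]{Sch} D.~Schubert, \emph{A new compactification of the moduli space of curves}, Compos. Math. 78 (1991).
\bibitem[Smy]{Smy} D.~Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011).
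\bibitem[TUY]{TUY} A.~Tsuchiya, K.~Ueno, Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).
\bibitem[Zha]{Zha} H.~Zhang, \emph{Non-equivalence of smooth and nodal conformal block functors in logarithmic CFT}, arXiv:2509.07720.
\end{thebibliography}
\end{document}
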